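\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hh}{\hat h}
\newcommand{\F}{\mathrm{F}}
\newcommand{\bF}{\mathbf{F}^\alpha}
\newcommand{\bZ}{\mathbf{Z}^W_{\hb,\hh}}
\newcommand{\bh}{\mathbf{h}_c^\alpha}
\newcommand{\Zc}{Z^{\mathtt{c}}}
\newcommand{\dd}{\mathrm{d}}

\title[Weak coupling universality via finite-volume criteria]
{Weak coupling universality for the pinning model via finite-volume criteria}
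\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna, Toninelli and Torri proved that the free energy and the critical
curve of a disordered pinning model with tail exponent $\alpha\in(\frac12,1)$
are governed, at weak coupling, by a continuum model. We give a short proof of
their theorem, which also removes two of its hypotheses. The discrete and
continuum models are never coupled. Instead, we control both the size and the
vanishing of the discrete free energy through one finite-volume random
variable, with constants that do not depend on the coupling parameters.
\end{abstract}

\maketitle

\section{Introduction and motivation}

In some models of statistical mechanics, a random perturbation changes the
critical behavior however weak it is \cite{H74}. For several such models,
Caravenna, Sun and Zygouras \cite{CSZ17} showed that the partition function has
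a random limit when the volume grows and the disorder fades at matching rates.
That result concerns volumes comparable to the correlation length. It is a
separate problem to show that the same limit describes infinite-volume
quantities, such as the free energy and the critical point. For pinning models
this problem was solved by Caravenna, Toninelli and Torri \cite{CTT17}. Our
purpose is to give an elementary proof of their theorem.

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The model is built from two
independent ingredients.
\begin{itemize}
\item A renewal process $\tau=\{0=\tau_0<\tau_1<\dots\}\subseteq\N_0$, with law
$\P$, such that
\begin{equation}\label{ass:K}
K(n):=\P(\tau_1=n)>0\quad\forall n\in\N,\qquad \sum_{n\in\N}K(n)=1,\qquad
K(n)\sim\frac{L(n)}{n^{1+\alpha}},
\end{equation}
where $\alpha>0$ and $L:(0,\infty)\to(0,\infty)$ is slowly varying.
\item An i.i.d.\ sequence $\omega=(\omega_n)_{n\in\N}$, with law $\bbP$, such
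that for some $\beta_0>0$
\begin{equation}\label{ass:omega}
\bbE[\omega_1]=0,\qquad \bbE[\omega_1^2]=1,\qquad
\Lambda(\beta):=\log\bbE[e^{\beta\omega_1}]<\infty\quad\text{for }|\beta|<\beta_0.
\end{equation}
\end{itemize}
For $\beta\in[0,\beta_0)$, $h\in\R$ and $n\in\N_0$, the \emph{partition
function} is
\begin{equation}\label{eq:Z}
Z(n)=Z^\omega_{\beta,h}(n):=\E\Bigg[\prod_{i\in\tau\cap(0,n]}\xi_i\Bigg],
\qquad \xi_i:=e^{\beta\omega_i-\Lambda(\beta)+h}.
\end{equation}
It grows exponentially in $n$ exactly when $h$ exceeds a critical value
$h_c(\beta)\ge0$. The behavior of $h_c(\beta)$ for small $\beta$ depends on
$\alpha$.
\begin{itemize}
\item For $\alpha<\frac12$ it is identically zero near the origin \cite{A08}.
For $\alpha=\frac12$ this may or may not happen, according to $L$
\cite{GLT10,BL18}.
\item For $\alpha>1$ it is asymptotic to
$\frac{\alpha}{1+\alpha}\frac{\beta^2}{2\E[\tau_1]}$ \cite{BCPSZ14}.
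\item For $\alpha\in(\frac12,1)$ it lies between two positive multiples of
$\tilde L_\alpha(1/\beta)\,\beta^{\frac{2\alpha}{2\alpha-1}}$, with
$\tilde L_\alpha$ an explicit slowly varying function \cite{A08,AZ09,DGLT09}.
\end{itemize}
In the last case, it is proved in \cite{CTT17} that the ratio of $h_c(\beta)$ to
this scale converges to a constant depending only on $\alpha$. This is deduced
from a two-sided estimate on the free energy, recalled in
Theorem~\ref{th:main}.

The proof in \cite{CTT17}, the only one we know of, extends the method of
\cite{BdH97,CG10} for copolymers. It compares the discrete and continuum models
block by block, in arbitrarily large volume. For this it needs the convergence
of the partition functions as processes \cite{CSZ16}, a coupling that is uniform
in $h$, negative moments of all orders, and estimates on the density of the
coarse-grained renewal with respect to the stable regenerative set. These tools
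require two further hypotheses: a H\"older-type bound on the renewal function,
and a concentration inequality for $\omega$.

We use none of these tools and neither hypothesis. All our estimates concern the
discrete model. They involve the random variable $X_\ell$ obtained by summing
the partition function of an interval of length $\ell$ over \emph{both}
endpoints. There are two main observations.
\begin{itemize}
\item The weight of a jump between two blocks is at most a product of two
factors, one for each block. These factors are singular at the boundary of the
block, but they are integrable because $\alpha<1$. Averaging over the position
of the boundary removes them. As a result, the same variable $X_\ell$ bounds the
free energy from above and from below.
\item If the rescaled free energy tends to zero, the moments of $X_\ell$ of
order below $\frac1{1+\alpha}$ stay bounded. If one moment of order above
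$\frac1{1+\alpha}$ is small, the free energy is exactly zero. After an
arbitrarily small decrease of the rescaled bias, H\"older's inequality leads
from the first property to the second.
\end{itemize}

Several of the ideas have a history. The lower bound is the rare stretch
strategy of \cite{BG04,GT06}. The upper bound is a form of the fractional moment
and coarse-graining method of \cite{DGLT09,T09,GLT10}. The closest precedent is
\cite{BCPSZ14}, where these two methods are shown to meet at the exponent
$\frac1{1+\alpha}$ when $\alpha>1$, by computing both bounds explicitly.
H\"older's inequality is also used to exploit a shift of $h$ in
\cite{BdH97,CG10,CTT17}, there in order to compare two different models.
Finally, Nakashima \cite{N19} used finite-volume bounds to obtain the weak
coupling limit of the free energy of directed polymers, a problem with no
critical curve to locate.

\section{Main results}

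\subsection{Renewal estimates}

From now on $\alpha\in(\frac12,1)$. Let $\bar K(n):=\P(\tau_1>n)$ and
$u(n):=\P(n\in\tau)$. We need three classical facts. The letters $c,C$ denote
positive finite constants that may change from line to line.

By Potter's bounds \cite[Theorem 1.5.6]{BGT89}, for any $0\le q<1+\alpha<r$,
\begin{equation}\label{eq:potter}
c\Big(\frac mn\Big)^{r}\le\frac{K(n)}{K(m)}\le C\Big(\frac mn\Big)^{q},
\qquad 1\le m\le n.
\end{equation}
In particular $K(n)\le CK(m)$ for $m\le n$. By Karamata's theorem
\cite[Propositions 1.5.8 and 1.5.10]{BGT89} and \eqref{eq:potter} with $r=2$,
\begin{equation}\label{eq:karamata}
\bar K(n)\sim\frac{nK(n)}{\alpha},\qquad
\sum_{j=0}^{n-1}\bar K(j)\le Cn\bar K(n),\qquad
\frac{\bar K(n)}{\bar K(m)}\ge c\,\frac mn\quad(1\le m\le n).
\end{equation}
Finally, $u(n)\sim C_\alpha/(n^2K(n))$ with
$C_\alpha:=\alpha\sin(\pi\alpha)/\pi$, by \cite{GL63}. Since $\alpha>\frac12$,
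Karamata's theorem gives
\begin{equation}\label{eq:u}
\sum_{n=1}^m u(n)\le\frac{C}{mK(m)},\qquad
\sum_{n=1}^m u(n)^2\le\frac{C}{m^3K(m)^2}.
\end{equation}

\subsection{Free energy and critical curve}

These are defined by
\[
\F(\beta,h):=\lim_{n\to\infty}\frac1n\log Z^\omega_{\beta,h}(n),\qquad
h_c(\beta):=\sup\{h:\ \F(\beta,h)=0\}.
\]
The limit is deterministic and holds $\bbP$-a.s.\ and in $L^1$
\cite[Chapter 4]{G07}. We have $\F\ge0$ because $Z(n)\ge\bar K(n)$, and
$\F(\beta,h)=0$ for $h\le0$ because $\bbE Z(n)\le1$ in that case. The function
$\F$ is convex and non-decreasing in $h$. It is also non-increasing in $\beta$,
as recalled in Appendix~\ref{sec:mono}.

\subsection{The main theorem}

For $\hb>0$, $\hh\in\R$ and $N\in\N$ we set
\begin{equation}\label{eq:scaling}
\beta_N:=\hb\,N^{3/2}K(N),\qquad h_N:=\hh\,NK(N),\qquad
\F_N(\hh):=N\,\F(\beta_N,h_N).
\end{equation}
This is the usual scaling $\beta_N=\hb L(N)N^{\frac12-\alpha}$,
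$h_N=\hh L(N)N^{-\alpha}$, for the choice $L(n)=n^{1+\alpha}K(n)$. Under
\eqref{ass:K} and \eqref{ass:omega}, \cite[Theorem 3.1]{CSZ17} states that for
each \emph{fixed} $t\in\N$
\begin{equation}\label{eq:CSZ}
Z^\omega_{\beta_N,h_N}(Nt)\xrightarrow[N\to\infty]{\ d\ }\bZ(t):=
1+\sum_{k\ge1}\ \idotsint\limits_{0=t_0<t_1<\dots<t_k<t}\ \prod_{i=1}^k
\frac{C_\alpha\,(\hb\,\dd W_{t_i}+\hh\,\dd t_i)}{(t_i-t_{i-1})^{1-\alpha}},
\end{equation}
where $W$ is a Brownian motion. This is the only fact about the continuum model
that we use, and it serves only to identify the limit. The \emph{continuum free
energy} and \emph{critical curve} are
\begin{equation}\label{eq:Fcont}
\bF(\hb,\hh):=\lim_{t\to\infty,\ t\in\N}\frac1t\,\bbE\log\bZ(t),\qquad
\bh(\hb):=\sup\{\hh:\ \bF(\hb,\hh)=0\}.
\end{equation}

To define $\tilde L_\alpha$, put $M(x):=1/L(x^{2/(2\alpha-1)})$. Let $M^\#$ be
its de Bruijn conjugate, a slowly varying function with $M^\#(xM(x))\sim1/M(x)$
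\cite[Theorem 1.5.13]{BGT89}, and set
$\tilde L_\alpha:=(M^\#)^{-1/(2\alpha-1)}$. When $\hb=1$, the choice
$x=N^{\alpha-1/2}$ gives $M^\#(1/\beta_N)\sim L(N)$. Therefore
\begin{equation}\label{eq:psi}
\psi(\beta):=\tilde L_\alpha(\tfrac1\beta)\,\beta^{\frac{2\alpha}{2\alpha-1}}
\qquad\text{satisfies}\qquad \psi(\beta_N)\sim NK(N)\quad\text{when }\hb=1.
\end{equation}

The following is the main theorem of \cite{CTT17}, without the two additional
hypotheses.

\begin{theorem}[Weak coupling universality]\label{th:main}
Assume \eqref{ass:K} with $\alpha\in(\frac12,1)$, and \eqref{ass:omega}. Let
$\hb>0$ and $\hh\in\R$. Then the limit in \eqref{eq:Fcont} exists and is finite.
For every $\eta>0$ there is $\epsilon_0>0$ such that
\begin{equation}\label{eq:main}
\bF(\hb,\hh-\eta)\le
\frac{\F\big(\hb\,\epsilon^{\alpha-\frac12}L(\frac1\epsilon),\,
\hh\,\epsilon^{\alpha}L(\frac1\epsilon)\big)}{\epsilon}
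\le\bF(\hb,\hh+\eta),\qquad\forall\epsilon\in(0,\epsilon_0).
\end{equation}
Moreover, the middle term converges to $\bF(\hb,\hh)$ as $\epsilon\downarrow0$,
and
\begin{equation}\label{eq:mainhc}
\lim_{\beta\downarrow0}\
\frac{h_c(\beta)}{\tilde L_\alpha(\frac1\beta)\,\beta^{\frac{2\alpha}{2\alpha-1}}}
=\bh(1).
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{CTT17}, it follows from \eqref{eq:mainhc} and the known bounds on
$h_c(\beta)$ that $0<\bh(1)<\infty$. Those bounds play no role in our proof.
\end{remark}

\subsection{Further results}

Theorem~\ref{th:main} follows from three propositions about the discrete model.
For $b\in\N_0$, let $\Zc(b)$ be defined as $Z(b)$, with the indicator
$\ind_{\{b\in\tau\}}$ inserted in the expectation \eqref{eq:Z}. Thus $\Zc(0)=1$
and
\begin{equation}\label{eq:last}
Z(n)=\sum_{b=0}^n\Zc(b)\,\bar K(n-b).
\end{equation}
For $1\le a\le b$, let $z(a,b)$ be $\xi_a$ times the value of $\Zc(b-a)$ in the
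shifted disorder $(\omega_{a+i})_{i\in\N}$. This is the total weight of the
trajectories with first point $a$ and last point $b$, and it depends only on
$\omega_a,\dots,\omega_b$. For a finite interval $I\subseteq\N$ with $|I|$
points, set
\begin{equation}\label{eq:X}
X(I):=K(|I|)\sum_{a,b\in I,\ a\le b}z(a,b),\qquad X_\ell:=X(\{1,\dots,\ell\}).
\end{equation}

\begin{proposition}[Finite-volume criteria]\label{pr:criteria}
Let $r>1+\alpha$ and $\gamma\in(\frac1{1+\alpha},1)$. There are positive
constants $c_r$, $C$, $c_\gamma$, depending only on $K$ and on the indicated
exponent, such that the following holds for all $\beta\in[0,\beta_0)$, $h\in\R$
and integers $\ell\ge4$, with $\F=\F(\beta,h)$.
\begin{enumerate}
\item[(i)] If $x\ge1$ and $p:=\bbP(X_\ell>x)>0$, then
$p\log(c_r\,p^r x)\le\ell\,\F$.
\item[(ii)] For every integer $1\le m\le\ell/4$,
\[
(\ell-2m)\,\F-2\log\frac\ell m-C\ \le\ \bbE\log(1+X_\ell)\ \le\ \ell\,\F+C.
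\]
\item[(iii)] If $\bbE[X_\ell^\gamma]\le c_\gamma$, then $\F=0$.
\end{enumerate}
\end{proposition}

Part (ii) implies that the infinite-volume limit is uniform in $N$. This is what
allows the limits in $t$ and $N$ to be exchanged.

\begin{proposition}[Uniform rate]\label{pr:rate}
Fix $\hb>0$ and $\hh\in\R$. There are $C,N_0<\infty$ such that, for all integers
$N\ge N_0$ and $t\ge5$, we have $\F_N(\hh)\le C$ and
\begin{equation}\label{eq:rate}
\Big|\,\bbE\log Z^\omega_{\beta_N,h_N}(Nt)-t\,\F_N(\hh)\Big|\le3\log t+C.
\end{equation}
For each such $t$, the sequence $(\log Z^\omega_{\beta_N,h_N}(Nt))_{N\ge N_0}$
is bounded in $L^2$.
\end{proposition}

Convergence of $\F_N$ does not locate the critical point, because $\F_N$ could
be positive and tend to zero. Parts (i) and (iii) settle this issue.

\begin{proposition}[Exact vanishing]\label{pr:vanish}
Fix $\hb>0$ and $\hh<\hh'$. If $\F_N(\hh')\to0$ as $N\to\infty$, then
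$\F_N(\hh)=0$ for all large $N$.
\end{proposition}

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:criteria} contains the coarse-graining and proves
Proposition~\ref{pr:criteria}.
\item Sections~\ref{sec:rate} and~\ref{sec:vanish} derive
Propositions~\ref{pr:rate} and~\ref{pr:vanish} from it.
\item Section~\ref{sec:main} proves Theorem~\ref{th:main}.
\item Appendix~\ref{sec:mono} recalls why $\F$ is monotone in $\beta$.
\end{itemize}

\section{Proof of Proposition~\ref{pr:criteria}}\label{sec:criteria}

In this section, constants depend only on $K$ and on the exponents $q,r,\gamma$.
Set $\theta:=\frac{3+\alpha}4$, so that $1+\alpha<2\theta<2$. For
$I=\{s,\dots,s'\}$ we introduce a weighted version of \eqref{eq:X}:
\[
Y(I):=K(|I|)\sum_{s\le a\le b\le s'}
\Big(\frac{|I|}{a-s+1}\Big)^{\theta}\,z(a,b)\,\Big(\frac{|I|}{s'-b+1}\Big)^{\theta},
\qquad Y_\ell:=Y(\{1,\dots,\ell\}).
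\]
The laws of $X(I)$ and $Y(I)$ depend only on $|I|$, and disjoint intervals give
independent variables. All these variables are integrable.

\subsection{Coarse-graining}

Given $\ell\in\N$, consider the blocks $B_j:=\{(j-1)\ell+1,\dots,j\ell\}$,
$j\in\N_0$. For a set $J=\{j_1<j_2<\dots\}\subseteq\{1,\dots,n\}$, write
$d_i:=j_i-j_{i-1}$, with $j_0:=0$.

\begin{lemma}\label{lem:cg}
Let $0\le q<1+\alpha<r$. For all $\ell,n\in\N$,
\begin{equation}\label{eq:cg}
\bar K(n\ell)\sum_{J\subseteq\{1,\dots,n\}}\prod_{i=1}^{|J|}\frac{c\,X(B_{j_i})}{d_i^{\,r}}
\ \le\ Z(n\ell)\ \le\
\ell^\theta\sum_{J\subseteq\{1,\dots,n\}}\prod_{i=1}^{|J|}\frac{C\,Y(B_{j_i})}{d_i^{\,q}}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a jump from $b\in B_j$ to $a\in B_{j+d}$, with $d\ge1$. Put
$y:=j\ell+1-b$ and $x:=a-(j+d-1)\ell$. Then $x,y\in\{1,\dots,\ell\}$ and
$a-b=(d-1)\ell+x+y-1$. We claim that
\begin{equation}\label{eq:jump}
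\frac{c}{d^{\,r}}\le\frac{K(a-b)}{K(\ell)}\le
\frac{C}{d^{\,q}}\Big(\frac\ell y\Big)^\theta\Big(\frac\ell x\Big)^\theta.
\end{equation}
Each case follows from \eqref{eq:potter}. The lower bound holds because
$a-b\le2d\ell$. For $d\ge2$, the upper bound holds because
$a-b\ge d\ell/2\ge\ell$. For $d=1$ we have $a-b\ge w:=\max\{x,y\}$, so
\[
K(a-b)\le CK(w)\le C\Big(\frac\ell w\Big)^{2\theta}K(\ell)
\le C\Big(\frac\ell y\Big)^\theta\Big(\frac\ell x\Big)^\theta K(\ell).
\]

Now decompose $Z(n\ell)$ according to the set $J$ of blocks visited by $\tau$,
and to the first and last points $a_i\le b_i$ of $\tau$ in $B_{j_i}$. With
$b_0:=0\in B_0$,
\[
Z(n\ell)=\sum_{J\subseteq\{1,\dots,n\}}\ \sum_{(a_i,b_i)_{i\le|J|}}
\Bigg(\prod_{i=1}^{|J|}K(a_i-b_{i-1})\,z(a_i,b_i)\Bigg)\bar K(n\ell-b_{|J|}).
\]
The last factor lies in $[\bar K(n\ell),1]$. After inserting \eqref{eq:jump},
the sums over the pairs $(a_i,b_i)$ factorize, which gives \eqref{eq:cg}. In the
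upper bound, the point $b_0$ has $y=1$ and produces the prefactor $\ell^\theta$.
The weight of the final point $b_{|J|}$ is at least one, so it can be added.
\end{proof}

\subsection{Removing the weights}

\begin{lemma}\label{lem:average}
Let $\phi:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, and let
$1\le m\le\ell/4$ be integers. There is an integer $k\in[\ell-2m,\ell]$ such
that
\[
\bbE\,\phi(Y_k)\le\bbE\,\phi\big(C(\ell/m)^2X_\ell\big),
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Consider the $m^2$ intervals $I=\{s,\dots,s'\}$ with $1\le s\le m$ and
$\ell-m<s'\le\ell$. They satisfy $\ell/2\le\ell-2m\le|I|\le\ell$, so
$K(|I|)\le CK(\ell)$. Summing first over $s$ and $s'$, for fixed $a$ and $b$, we
find
\[
\frac1{m^2}\sum_IY(I)\le\frac{C}{m^2}
\Bigg(\sum_{x=1}^\ell\Big(\frac\ell x\Big)^\theta\Bigg)^2X_\ell
\le\frac{C}{(1-\theta)^2}\Big(\frac\ell m\Big)^2X_\ell,
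\]
because $\theta<1$. By concavity,
$m^{-2}\sum_I\bbE\,\phi(Y(I))\le\bbE\,\phi(m^{-2}\sum_IY(I))$. Take $k=|I|$ for
an interval $I$ that minimizes $\bbE\,\phi(Y(I))$.
\end{proof}

\subsection{Lower bounds on the free energy}

Let $x\ge1$ and $p:=\bbP(X_\ell>x)>0$. On the left of \eqref{eq:cg}, keep only
the term $J=\{1\le j\le n:\ X(B_j)>x\}$. Since $\sum_id_i\le n$, the inequality
of arithmetic and geometric means gives $\prod_id_i\le(n/|J|)^{|J|}$. Hence
\[
\frac1n\log Z(n\ell)\ge\frac1n\log\bar K(n\ell)
+\frac1n\sum_{j\in J}\log\Big(c_r\Big(\frac{|J|}n\Big)^{r}X(B_j)\Big).
\]
As $n\to\infty$, the strong law of large numbers gives $|J|/n\to p$ and
\begin{equation}\label{eq:rare}
\ell\,\F\ge\bbE\big[\log(c_r\,p^rX_\ell)\,\ind_{\{X_\ell>x\}}\big].
\end{equation}
This implies (i).

Next take $x=1$ and $r=2$. The function $p\mapsto p\log(c_2p^2)$ is bounded on
$(0,1]$, so \eqref{eq:rare} yields $\bbE\log^+X_\ell\le\ell\,\F+C$. This is also
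true if $p=0$. Since $\log(1+X_\ell)\le\log2+\log^+X_\ell$, the second
inequality in (ii) follows.

\subsection{Upper bounds on the free energy}

Apply \eqref{eq:cg} with $q=0$ and with blocks of an arbitrary length $k$. It
reads $Z(nk)\le k^\theta\prod_{j=1}^n(1+CY(B_j))$, so
\[
k\,\F\le\bbE\log(1+CY_k),\qquad\forall k\in\N.
\]
Choose $k$ by Lemma~\ref{lem:average} with $\phi(y)=\log(1+Cy)$. We get
\[
(\ell-2m)\,\F\le\bbE\log\big(1+C(\ell/m)^2X_\ell\big)
\le\bbE\log(1+X_\ell)+2\log\frac\ell m+C,
\]
which completes the proof of (ii).

For (iii), fix $q\in(\frac1\gamma,1+\alpha)$. By \eqref{eq:cg}, the inequality
$(\sum_ix_i)^\gamma\le\sum_ix_i^\gamma$ and independence,
\begin{equation}\label{eq:frac}
\bbE[Z(nk)^\gamma]\le k^{\theta\gamma}\sum_{j\ge0}
\Bigg(C^\gamma\,\bbE[Y_k^\gamma]\sum_{d\ge1}d^{-q\gamma}\Bigg)^{j},
\qquad\forall n,k\in\N.
\end{equation}
The sum over $d$ is finite. Lemma~\ref{lem:average}, with $\phi(y)=y^\gamma$ and
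$m=\lfloor\ell/4\rfloor\ge\ell/8$, provides $k$ such that
$\bbE[Y_k^\gamma]\le C\,\bbE[X_\ell^\gamma]\le Cc_\gamma$. If $c_\gamma$ is small
enough, the geometric series in \eqref{eq:frac} converges for this $k$. Then
$\bbE\log Z(nk)\le\frac1\gamma\log\bbE[Z(nk)^\gamma]$ is bounded above uniformly
in $n$, and $\F=0$.\qed

\section{Proof of Proposition~\ref{pr:rate}}\label{sec:rate}

In this section $(\beta,h)=(\beta_N,h_N)$ and $N\ge N_0$, with $N_0$ large.
Constants may depend on $K$, $\hb$, $\hh$ and the law of $\omega_1$, but not on
$N$ or $t$. In view of Proposition~\ref{pr:criteria}(ii), we only have to
compare $Z$ with $X$. This is a change of boundary conditions.

\subsection{Estimates on the scale $N$}

\begin{lemma}\label{lem:scale}
Let $R_N:=\bar K(N)\sum_{b=0}^N\Zc(b)$. There are $C,\delta>0$ such that, for
$N\ge N_0$,
\begin{align}
\bbE[Z(n+j)\mid\omega_1,\dots,\omega_n]&\le C\,Z(n),
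&&n\in\N_0,\quad 0\le j\le2N,\label{eq:growth}\\
\bbP(R_N<x)&\le C\,x^\delta,&&x>0.\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:growth} equals
$\E[e^{h_N|\tau\cap(n,n+j]|}\prod_{i\in\tau\cap(0,n]}\xi_i]$, so we may assume
$\hh>0$. By \eqref{eq:karamata}, we can fix $k\in\N$ so large that
$m:=\lceil2N/k\rceil$ satisfies $\bar K(m)\ge2h_N$ for large $N$. Let
$G:=|\tau\cap(n,n+m]|$. If $G>i$, the $i$ increments that follow the first
renewal after $n$ are all at most $m$. Hence, given $\tau\cap[0,n]$, the
variable $G$ is stochastically dominated by a geometric variable on $\N$ with
success probability $\bar K(m)$. It follows that
\[
\E\big[e^{h_NG}\,\big|\,\tau\cap[0,n]\big]
\le\frac{\bar K(m)}{\bar K(m)-(1-e^{-h_N})}\le2.
\]
This proves \eqref{eq:growth} for $j\le m$, with constant $2$. Iterating gives
it for $j\le2N$, with constant $2^k$.

We turn to \eqref{eq:tail}. For $1\le m\le N$, let
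$A_m:=\frac1m\sum_{n=0}^{m-1}Z(n)$. By \eqref{eq:last} and \eqref{eq:karamata},
\begin{equation}\label{eq:AR}
A_m\le\Bigg(\frac1m\sum_{j=0}^{m-1}\bar K(j)\Bigg)\sum_{b=0}^N\Zc(b)
\le C_0\,\frac Nm\,R_N.
\end{equation}
We show that $A_m$ is unlikely to be small when $m\ll N$. Let $n<m$, and write
$Z_0(n):=Z^\omega_{\beta_N,0}(n)$ and
$\sigma_N^2:=\operatorname{Var}(e^{\beta_N\omega_1-\Lambda(\beta_N)})\sim\beta_N^2$.
Expanding $Z_0(n)$ in the centered variables
$e^{\beta_N\omega_i-\Lambda(\beta_N)}-1$ gives
\[
\bbE\big[(Z_0(n)-1)^2\big]
=\sum_{k\ge1}\sigma_N^{2k}\sum_{0=n_0<\dots<n_k\le n}\ \prod_{i=1}^ku(n_i-n_{i-1})^2
\le\sum_{k\ge1}v^k,\qquad v:=\sigma_N^2\sum_{i=1}^mu(i)^2.
\]
Thus $\bbE(1-Z_0(n))^+\le\sqrt{2v}$ if $v\le\frac12$, and this bound is trivial
if $v>\frac12$. Next, $\bbE(Z_0(n)-Z(n))^+$ is zero if $h_N\ge0$. If $h_N<0$, it
equals $1-\E[e^{h_N|\tau\cap(0,n]|}]\le|h_N|\sum_{i=1}^mu(i)$. Fix
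$\delta\in(0,\alpha-\frac12)$. By \eqref{eq:u}, \eqref{eq:scaling} and
\eqref{eq:potter},
\[
\bbE(1-Z(n))^+\le\sqrt{2v}+|h_N|\sum_{i=1}^mu(i)
\le C\Big(\frac Nm\Big)^{3/2}\frac{K(N)}{K(m)}\le C\Big(\frac mN\Big)^\delta.
\]
By convexity, the same bound holds for $\bbE(1-A_m)^+$. Markov's inequality and
\eqref{eq:AR} then give
\[
\bbP\Big(R_N<\frac{m}{2C_0N}\Big)\le\bbP\Big(A_m<\frac12\Big)
\le C\Big(\frac mN\Big)^\delta,\qquad1\le m\le N.
\]
For $m=1$ these probabilities vanish, since $A_1=1$. It suffices to prove
\eqref{eq:tail} for $x\le1/(2C_0)$. Take $m:=\lceil2C_0Nx\rceil$. Then either
$m=1$ or $m\le4C_0Nx$, and \eqref{eq:tail} follows in both cases.
\end{proof}

From \eqref{eq:growth}, Jensen's inequality and \eqref{eq:tail} we obtain
\begin{equation}\label{eq:apriori}
\bbE Z(Nt)\le C^t\quad\forall t\in\N,\qquad \F_N(\hh)\le C,\qquad
\bbE\big[(\log^-R_N)^2\big]\le C.
\end{equation}

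\subsection{Lower bound in \eqref{eq:rate}}

Let $I:=\{N+1,\dots,Nt\}$ and $\ell:=|I|=N(t-1)$. Decompose according to the
last renewal $b$ in $[0,N]$, and to the first and last renewals $a\le a'$ in
$I$, if there are any:
\[
Z(Nt)=\sum_{b=0}^N\Zc(b)\Bigg(\bar K(Nt-b)
+\sum_{a,a'\in I,\ a\le a'}K(a-b)\,z(a,a')\,\bar K(Nt-a')\Bigg).
\]
Here $K(a-b)\ge cK(\ell)$, because $a-b\le2\ell$. Each factor $\bar K$ is at
least $\bar K(Nt)\ge c\bar K(N)/t$. Therefore
\begin{equation}\label{eq:ZX}
Z(Nt)\ge\frac ct\,R_N\,\big(1+X(I)\big).
\end{equation}
Together with \eqref{eq:apriori}, this shows that $\log Z(Nt)$ is bounded in
$L^2$ for fixed $t$. Since $t\ge5$, we may apply
Proposition~\ref{pr:criteria}(ii) with $m=N$. By \eqref{eq:ZX} and
\eqref{eq:apriori},
\[
\bbE\log Z(Nt)\ge(t-3)\,\F_N(\hh)-3\log t-C\ge t\,\F_N(\hh)-3\log t-C.
\]

\subsection{Upper bound in \eqref{eq:rate}}

Now let $\ell:=Nt$. For $1\le s\le N$ and $\ell-N<s'\le\ell$, set
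\[
V(s,s'):=\sum_{b=s}^{s'}z(s,b)\,\bar K(s'-b).
\]
By \eqref{eq:last}, this is $\xi_s$ times a copy of $Z(s'-s)$. We have
$\ell-2N\le s'-s\le\ell$ and $\bbE\log\xi_s=h_N-\Lambda(\beta_N)\ge-C$. Hence
\eqref{eq:growth} and the conditional Jensen inequality give
\[
\bbE\log Z(\ell)\le\bbE\log V(s,s')+C.
\]
On the other hand, by \eqref{eq:karamata},
\[
\frac1{N^2}\sum_{s,s'}V(s,s')
\le\frac1{N^2}\Bigg(\sum_{j=0}^{\ell-1}\bar K(j)\Bigg)\frac{X_\ell}{K(\ell)}
\le C\,t^2X_\ell.
\]
Average the first inequality over the $N^2$ pairs $(s,s')$. By concavity of the
logarithm and Proposition~\ref{pr:criteria}(ii),
\[
\bbE\log Z(Nt)\le\bbE\log(1+X_\ell)+2\log t+C\le t\,\F_N(\hh)+2\log t+C.
\]
This completes the proof.\qed

\section{Proof of Proposition~\ref{pr:vanish}}\label{sec:vanish}

We may assume $\hh>0$, since $\F_N(\hh)=0$ otherwise. Define $\lambda\in(0,1)$
by
\[
\hh=(1-\lambda)\,\hh'+\lambda\cdot(-1).
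\]
Since $(1-\lambda)(1+\alpha)+\lambda<1+\alpha$, we can choose $\rho>r>1+\alpha$
such that
\begin{equation}\label{eq:gamma}
\frac1\gamma:=(1-\lambda)\rho+\lambda\ \in\ (1,1+\alpha).
\end{equation}
For $t\in\N$ and $y\in\R$, let $X_{N,t}(y)$ denote $X_{Nt}$ at the parameters
$\beta=\beta_N$, $h=yNK(N)$. We shall check that $X_{N,t}(\hh)$ satisfies the
criterion in Proposition~\ref{pr:criteria}(iii).

\medskip\noindent
\textit{Step 1. First moments.}
For any parameters, $\bbE z(a,b)=e^h\,\bbE\Zc(b-a)$, so
\begin{equation}\label{eq:EX}
\bbE X_\ell\le\ell K(\ell)\,e^h\sum_{b=0}^{\ell}\bbE\Zc(b).
\end{equation}
By \eqref{eq:last}, the sum is at most $\bbE Z(\ell)/\bar K(\ell)$. Hence
\eqref{eq:karamata} and \eqref{eq:apriori}, the latter applied at $\hh'$, give
\begin{equation}\label{eq:Dt}
D_t:=\sup_{N\ge N_0}\bbE X_{N,t}(\hh')<\infty.
\end{equation}
If $h<0$, the sum in \eqref{eq:EX} is at most
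$\sum_{b\ge0}\sum_{k\ge0}e^{hk}\P(\tau_k=b)=(1-e^h)^{-1}$. Thus
$\bbE X_\ell\le\ell K(\ell)/|h|$, and
\begin{equation}\label{eq:negative}
\limsup_{N\to\infty}\bbE X_{N,t}(-1)
\le\lim_{N\to\infty}\frac{Nt\,K(Nt)}{NK(N)}=t^{-\alpha}.
\end{equation}

\medskip\noindent
\textit{Step 2. A moment bound that is uniform in $t$.}
Fix $t$. For $x\ge1$, put $p_N(x):=\bbP(X_{N,t}(\hh')>x)$. Whenever $p_N(x)>0$,
Proposition~\ref{pr:criteria}(i) gives
\[
p_N(x)\log\big(c_r\,p_N(x)^r\,x\big)\le t\,\F_N(\hh').
\]
The right side tends to zero by assumption. So every positive limit point $p$ of
$(p_N(x))_N$ satisfies $c_r\,p^rx\le1$, that is,
$\limsup_Np_N(x)\le(c_rx)^{-1/r}$. By \eqref{eq:Dt} we also have
$p_N(x)\le D_t/x$, and $x^{1/\rho-2}$ is integrable on $[1,\infty)$. The reverse
Fatou lemma therefore applies:
\begin{equation}\label{eq:bounded}
\begin{split}
\limsup_{N\to\infty}\bbE\big[X_{N,t}(\hh')^{1/\rho}\big]
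&\le1+\limsup_{N\to\infty}\frac1\rho\int_1^\infty x^{\frac1\rho-1}p_N(x)\,\dd x\\
&\le1+\frac1\rho\int_1^\infty x^{\frac1\rho-1}(c_rx)^{-\frac1r}\,\dd x=:D.
\end{split}
\end{equation}
The constant $D$ is finite because $\rho>r$, and \emph{it does not depend on
$t$}.

\medskip\noindent
\textit{Step 3. Interpolation.}
The variable $X_\ell$ is a polynomial in $e^h$ with non-negative coefficients,
so it is log-convex in $h$:
\[
X_{N,t}(\hh)\le X_{N,t}(\hh')^{1-\lambda}\,X_{N,t}(-1)^\lambda.
\]
By \eqref{eq:gamma} we have $\gamma(1-\lambda)\rho=1-\gamma\lambda$, so
H\"older's inequality yields
\[
\bbE\big[X_{N,t}(\hh)^\gamma\big]\le
\bbE\big[X_{N,t}(\hh')^{1/\rho}\big]^{1-\gamma\lambda}\;
\bbE\big[X_{N,t}(-1)\big]^{\gamma\lambda}.
\]
By \eqref{eq:negative} and \eqref{eq:bounded}, the upper limit of the right side
as $N\to\infty$ is at most $D^{1-\gamma\lambda}\,t^{-\alpha\gamma\lambda}$. Fix
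$t$ so large that this is less than $c_\gamma$.
Proposition~\ref{pr:criteria}(iii), with $\ell=Nt$, then shows that
$\F_N(\hh)=0$ for all large $N$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We fix $\hb>0$ and write $\bF(\hh)$ for $\bF(\hb,\hh)$.

\medskip\noindent
\textit{Step 1. Convergence of $\F_N$.}
Fix an integer $t\ge5$. By \eqref{eq:CSZ} and the $L^2$ bound in
Proposition~\ref{pr:rate}, we have $\bZ(t)>0$ a.s.\ and
$\bbE\log Z^\omega_{\beta_N,h_N}(Nt)\to\bbE\log\bZ(t)$. Let $f$ be any limit
point of the bounded sequence $\F_N(\hh)$. Passing to the limit in
\eqref{eq:rate} gives
\[
\Big|\frac1t\,\bbE\log\bZ(t)-f\Big|\le\frac{3\log t+C}{t},\qquad\forall t\ge5.
\]
So the limit in \eqref{eq:Fcont} exists and equals $f$. Since $f$ was an
arbitrary limit point,
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\F_N(\hh)=\bF(\hh),\qquad\forall\hh\in\R.
\end{equation}
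In particular $\bF$ is finite, non-negative, non-decreasing and convex, hence
continuous, and it vanishes on $(-\infty,0]$. Convexity and $\bF(0)=0$ then
imply
\begin{equation}\label{eq:strict}
y<y'\ \text{ and }\ \bF(y')>0\qquad\Longrightarrow\qquad\bF(y)<\bF(y').
\end{equation}

\medskip\noindent
\textit{Step 2. The two-sided bound for $\F_N$.}
We claim that, for all $\hh\in\R$ and $\eta>0$,
\begin{equation}\label{eq:sandwich}
\bF(\hh-\eta)\le\F_N(\hh)\le\bF(\hh+\eta)\qquad\text{for all large }N.
\end{equation}
If $\bF(\hh)=0$, the first inequality is trivial. If $\bF(\hh)>0$, it follows
from \eqref{eq:conv} and \eqref{eq:strict}. The second inequality follows in the
same way if $\bF(\hh+\eta)>0$. If instead $\bF(\hh+\eta)=0$, then
$\F_N(\hh+\eta)\to0$ by \eqref{eq:conv}, and Proposition~\ref{pr:vanish} gives
$\F_N(\hh)=0$ for large $N$.

\medskip\noindent
\textit{Step 3. Proof of \eqref{eq:main}.}
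Let $\beta(\epsilon)$ and $h(\epsilon)$ be the arguments of $\F$ in
\eqref{eq:main}. Choose $\kappa\in(0,1)$ so small that
$|\hh(1\pm\kappa)^\alpha-\hh|<\eta/2$, and set
$N_\pm:=\lfloor(1\pm\kappa)/\epsilon\rfloor$. By \eqref{ass:K}, as
$\epsilon\downarrow0$,
\[
\frac{\beta(\epsilon)}{\beta_{N_\pm}}\to(1\pm\kappa)^{\alpha-\frac12},\qquad
\frac{h(\epsilon)}{N_\pm K(N_\pm)}\to\hh\,(1\pm\kappa)^\alpha.
\]
Thus $\beta_{N_+}\le\beta(\epsilon)\le\beta_{N_-}$ and
$N_-\le1/\epsilon\le N_+$ for small $\epsilon$. Since $\F$ is non-negative,
non-increasing in $\beta$ and non-decreasing in $h$, for small $\epsilon$ we get
\[
\F_{N_-}\big(\hh-\tfrac\eta2\big)\le
\frac{\F(\beta(\epsilon),h(\epsilon))}{\epsilon}
\le\F_{N_+}\big(\hh+\tfrac\eta2\big).
\]
Applying \eqref{eq:sandwich} at $\hh\pm\frac\eta2$, with $\frac\eta2$ in place
of $\eta$, proves \eqref{eq:main}. The middle term converges to $\bF(\hh)$
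because $\bF$ is continuous.

\medskip\noindent
\textit{Step 4. Proof of \eqref{eq:mainhc}.}
Take $\hb=1$. By \eqref{eq:sandwich}, for large $N$ we have $\F_N(\hh)=0$ if
$\hh<\bh(1)$, and $\F_N(\hh)>0$ if $\hh>\bh(1)$. Hence
$h_c(\beta_N)/(NK(N))\to\bh(1)$. By \eqref{eq:psi}, this means that
$h_c(\beta_N)/\psi(\beta_N)\to\bh(1)$.

For small $\beta>0$, let $N$ be the largest integer with $\beta_N\ge\beta$. Then
$\beta_{N+1}<\beta\le\beta_N$, and monotonicity of $\F$ in $\beta$ gives
$h_c(\beta_{N+1})\le h_c(\beta)\le h_c(\beta_N)$. As $\beta\downarrow0$ we have
$N\to\infty$ and $\beta_{N+1}\sim\beta_N$. Since $\psi$ is regularly varying,
$\psi(\beta_{N+1})\sim\psi(\beta)\sim\psi(\beta_N)$, and \eqref{eq:mainhc}
follows.\qed

\appendix

\section{Monotonicity in $\beta$}\label{sec:mono}

We use the argument given in \cite{CY06} for directed polymers. For
$1\le i\le n$ we can write $Z(n)=A+B\,e^{\beta\omega_i-\Lambda(\beta)}$, where
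$A,B>0$ do not depend on $\omega_i$. Changing $\beta$ at one site at a time, it
suffices to show that, for constants $A,B>0$, the function
\[
g(\beta):=\bbE\log(A+B\zeta),\qquad\zeta:=e^{\beta\omega_1-\Lambda(\beta)},
\]
is non-increasing on $[0,\beta_0)$. Its derivative is
\[
g'(\beta)=\bbE\Big[\zeta\,\big(\omega_1-\Lambda'(\beta)\big)\,\frac{B}{A+B\zeta}\Big].
\]
Under the probability $\zeta\,\dd\bbP$, the variable $\omega_1$ has mean
$\Lambda'(\beta)$. So $g'(\beta)$ is the covariance, under this probability, of
$\omega_1$ and a non-increasing function of $\omega_1$. Hence $g'(\beta)\le0$.

\begin{thebibliography}{99}

\bibitem{A08} K.~S. Alexander, \emph{The effect of disorder on polymer depinning
transitions}, Comm. Math. Phys. \textbf{279} (2008), 117--146.

\bibitem{AZ09} K.~S. Alexander and N. Zygouras, \emph{Quenched and annealed
critical points in polymer pinning models}, Comm. Math. Phys. \textbf{291}
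(2009), 659--689.

\bibitem{BCPSZ14} Q. Berger, F. Caravenna, J. Poisat, R. Sun and N. Zygouras,
\emph{The critical curves of the random pinning and copolymer models at weak
coupling}, Comm. Math. Phys. \textbf{326} (2014), 507--530.

\bibitem{BL18} Q. Berger and H. Lacoin, \emph{Pinning on a defect line:
characterization of marginal disorder relevance and sharp asymptotics for the
critical point shift}, J. Inst. Math. Jussieu \textbf{17} (2018), 305--346.

\bibitem{BGT89} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular
variation}, Cambridge University Press, 1989.

\bibitem{BG04} T. Bodineau and G. Giacomin, \emph{On the localization transition
of random copolymers near selective interfaces}, J. Stat. Phys. \textbf{117}
(2004), 801--818.

\bibitem{BdH97} E. Bolthausen and F. den Hollander, \emph{Localization
transition for a polymer near an interface}, Ann. Probab. \textbf{25} (1997),
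1334--1366.

\bibitem{CG10} F. Caravenna and G. Giacomin, \emph{The weak coupling limit of
disordered copolymer models}, Ann. Probab. \textbf{38} (2010), 2322--2378.

\bibitem{CSZ16} F. Caravenna, R. Sun and N. Zygouras, \emph{The continuum
disordered pinning model}, Probab. Theory Related Fields \textbf{164} (2016),
17--59.

\bibitem{CSZ17} F. Caravenna, R. Sun and N. Zygouras, \emph{Polynomial chaos and
scaling limits of disordered systems}, J. Eur. Math. Soc. \textbf{19} (2017),
1--65.

\bibitem{CTT17} F. Caravenna, F.~L. Toninelli and N. Torri, \emph{Universality
for the pinning model in the weak coupling regime}, Ann. Probab. \textbf{45}
(2017), 2154--2209; arXiv:1505.04927.

\bibitem{CY06} F. Comets and N. Yoshida, \emph{Directed polymers in random
environment are diffusive at weak disorder}, Ann. Probab. \textbf{34} (2006),
1746--1770.

\bibitem{DGLT09} B. Derrida, G. Giacomin, H. Lacoin and F.~L. Toninelli,
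\emph{Fractional moment bounds and disorder relevance for pinning models}, Comm.
Math. Phys. \textbf{287} (2009), 867--887.

\bibitem{GL63} A. Garsia and J. Lamperti, \emph{A discrete renewal theorem with
infinite mean}, Comment. Math. Helv. \textbf{37} (1962/63), 221--234.

\bibitem{G07} G. Giacomin, \emph{Random polymer models}, Imperial College Press,
2007.

\bibitem{GLT10} G. Giacomin, H. Lacoin and F.~L. Toninelli, \emph{Marginal
relevance of disorder for pinning models}, Comm. Pure Appl. Math. \textbf{63}
(2010), 233--265.

\bibitem{GT06} G. Giacomin and F.~L. Toninelli, \emph{Smoothing effect of
quenched disorder on polymer depinning transitions}, Comm. Math. Phys.
\textbf{266} (2006), 1--16.

\bibitem{H74} A.~B. Harris, \emph{Effect of random defects on the critical
behaviour of Ising models}, J. Phys. C \textbf{7} (1974), 1671--1692.

\bibitem{N19} M. Nakashima, \emph{Free energy of directed polymers in random
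environment in $1+1$-dimension at high temperature}, Electron. J. Probab.
\textbf{24} (2019); arXiv:1611.04720.

\bibitem{T09} F.~L. Toninelli, \emph{Coarse graining, fractional moments and the
critical slope of random copolymers}, Electron. J. Probab. \textbf{14} (2009),
531--547.

\end{thebibliography}

\end{document}
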